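\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two-phase problems in convex domains]{Two-phase problems: Lipschitz regularity in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity solutions of the two-phase free boundary problem for a homogeneous fully nonlinear operator are Lipschitz up to the Neumann boundary of every convex set, for every increasing transmission function $G$. Without homogeneity this is false, already in the interior of $\R^4$. For general operators we show that the estimate of Beck, De Silva and Savin in convex cones needs only that $G(t)/t$ be close to $1$ at infinity. We also remove the Dini condition from the theorem of Beck, Jerison and Raynor on minimizers.
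\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be an open convex set, normalized so that
\begin{equation}\label{K}
0\in\overline K,\qquad B_\delta(y)\subset K\quad\text{for some } y\in\p B_1,
\end{equation}
and put $\Omega_r(x)=\overline K\cap B_r(x)$, $\Omega_r=\Omega_r(0)$. This paper is about the Lipschitz continuity, up to $\p K$, of bounded viscosity solutions of
\begin{equation}\label{P}
\begin{cases}
\F^+(D^2u)=0 & \text{in } \{u>0\}\cap K\cap B_1,\\
\F^-(D^2u)=0 & \text{in } \{u\le0\}^\circ\cap K\cap B_1,\\
|\nabla u^+|=G(|\nabla u^-|) & \text{on } F(u):=\p_{\overline K}\{u>0\}\cap B_1,\\
u_\nu=0 & \text{on } \p K\cap B_1\setminus F(u).
\end{cases}
\end{equation}
The operators $\F^\pm$ vanish at $0$ and have ellipticity constants $\lambda,\Lambda$. The function $G:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and unbounded.

For the Laplacian, the interior Lipschitz bound holds for every $G$ by the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. Much less is known when that formula is not available. Caffarelli, De Silva and Savin \cite{CDS} treated the plane. In higher dimensions, De Silva and Savin \cite{DS} obtained the interior bound when $\F^+=\F^-$ and $G'$ is close to $1$ at infinity (or close to a constant, if the operator is homogeneous). See \cite{NST} for a recent counterpart for singular perturbations.

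At a Neumann boundary, minimizers of the Alt--Caffarelli--Friedman functional are known to be Lipschitz in planar convex domains \cite{GMR,H}. Beck, Jerison and Raynor \cite{BJR} proved this in all dimensions under a Dini condition on $\p K$, and left the general convex case open. The work closest to ours is that of Beck, De Silva and Savin \cite{BDS}. They assume that $\F^+=\F^-$, that $G'(t)\to1$ as $t\to\infty$, and that $K$ is a cone,
\begin{equation}\label{cone}
K=K_0\times\R^m,\qquad K_0\subset\{x_1\ge\delta|(x_1,\dots,x_{n-m})|\}\subset\R^{n-m},
\end{equation}
and they prove that $u$ grows at most linearly from the vertex if $0\in F(u)$.

Our main theorem is a full gradient bound in every convex set. It uses a single point of the graph of $G$.

\begin{thm}[Lipschitz regularity]\label{T1}
Let $u$ solve \eqref{P}. Let $b>0$ and $a=G(b)$ satisfy
\begin{equation}\label{order}
a^{-1}\F^+(aM)\le b^{-1}\F^-(bM)\qquad\text{for all symmetric } M.
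\end{equation}
If $u^+\le c_0a$ and $u^-\le c_0b$ in $\Omega_1$, then $u^+/a-u^-/b$ is $1$-Lipschitz in $\Omega_{1/2}$. In particular
$$|\nabla u^+|\le a,\qquad |\nabla u^-|\le b\qquad\text{in }\Omega_{1/2}.$$
The constant $c_0>0$ depends only on $n,\lambda,\Lambda,\delta$. It does not depend on $\delta$ if $\F^\pm$ are homogeneous.
\end{thm}

Here and below, homogeneous means positively homogeneous of degree one. Taking $b$ large gives the following.

\begin{cor}\label{C1}
For every convex $K$, all solutions of \eqref{P} are Lipschitz in $\Omega_{1/2}$ in each of these cases:

a) $G$ is arbitrary and $\F^+=\F^-$ is homogeneous, or more generally $\F^+\le\mathcal H\le\F^-$ for some homogeneous $\mathcal H$;

b) $\F^+=\F^-$ is concave and $G(t)\ge t$ for large $t$, or it is convex and $G(t)\le t$ for large $t$.
\end{cor}

Part a) covers the Pucci operators and all Bellman and Isaacs operators with constant coefficients, and it goes beyond \cite{DS} even in the interior. One would like a) to hold whenever $\F^+=\F^-$. This is false.

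\begin{thm}\label{T2}
There are $\alpha\in(0,1)$ and $\lambda,\Lambda$ such that, for every large $c$, problem \eqref{P} with $K=\R^4$, $G(t)=ct$ and a suitable operator $\F^+=\F^-$ has a solution with
$$0\in F(u),\qquad \sup_{B_r}|u|=c\,r^\alpha\quad\text{for all } r\le1.$$
There are such solutions also in every cone \eqref{cone} with $m\ge4$.
\end{thm}

Thus a general operator requires some restriction on $G$. We show that a restriction on its size is enough. The next result contains \cite[Theorem 1.2]{BDS} and makes no assumption on $G'$.

\begin{thm}\label{T3}
Let $K$ be a cone as in \eqref{K}, \eqref{cone}, and let $u$ solve \eqref{P} with $\F^+=\F^-$ and $u(0)=0$. If
\begin{equation}\label{near}
|G(t)/t-1|\le\eps_0\qquad\text{for } t\ge t_0>0,
\end{equation}
then $|u(x)|\le C(\|u\|_{L^\infty(\Omega_1)}+t_0)|x|$ in $\Omega_1$. The constants $\eps_0$ and $C$ depend only on $n,\lambda,\Lambda,\delta$.
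\end{thm}

We do not know whether \eqref{near} is enough in a general convex set when \eqref{order} fails. Our last result settles the question left open in \cite{BJR}.

\begin{thm}\label{T4}
Let $K$ be any convex set satisfying \eqref{K}, and let $Q$ be smooth and positive. If $u$ minimizes $\int_{K\cap B_1}(|\nabla u|^2+Q\chi_{\{u>0\}})\,dx$ among functions with the same values on $K\cap\p B_1$, then
$$\|\nabla u\|_{L^\infty(\Omega_{1/2})}\le C(n,\delta)\big(\|u\|_{L^\infty(\Omega_1)}+\|Q\|_{L^\infty}^{1/2}\big).$$
\end{thm}

The proof of Theorem \ref{T1} is a maximum principle for a function of two points, in the manner of Ishii and Lions \cite{IL}. Such arguments are well suited to Neumann conditions in convex sets, see for instance \cite{AC}, and one was used in \cite{ATU} for a two-phase problem for the infinity Laplacian. The new ingredient is a correction term with a corner where either value of $u$ vanishes. The corner keeps both points off the free boundary, whatever $G$ is, and the convexity of the same term rules out a maximum in the phases. For Theorem \ref{T3} we keep the dichotomy of \cite{DS,BDS} and prove an improvement of flatness which is uniform over all $G$.

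Section 2 collects the definitions and an equicontinuity lemma. Theorems \ref{T1} and \ref{T4} are proved in Sections 3 and 4. Section 5 treats a transmission problem with a merely monotone interface law, which is used in Section 6 to prove Theorem \ref{T3}. The example is built in Section 7.

\section{Preliminaries and definitions}

Our operators satisfy $\F(0)=0$ and $\lambda\|N\|\le\F(M+N)-\F(M)\le\Lambda\|N\|$ for $N\ge0$. If $\M^\pm$ are the Pucci operators with constants $\lambda/n,\Lambda$, then $\F(M)-\F(N)\le\M^+(M-N)$. Constants which depend only on $n,\lambda,\Lambda,\delta$ are called universal. We use the interior theory of \cite{CC} freely.

\subsection{Viscosity solutions}
For $x\in\overline K$ let $T_x=\{t(z-x):z\in K,\ t>0\}$. This is the interior of the tangent cone, and it equals $\R^n$ if $x\in K$. By convexity,
\begin{equation}\label{conv}
t(z-x)+s(y-x)\in T_x\qquad\text{if } z\in K,\ y\in\overline K,\ t>0,\ s\ge0.
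\end{equation}
A $C^2$ function $\phi$ is \emph{admissible from above} at $x$ if $-\nabla\phi(x)\in T_x$, and \emph{admissible from below} if $\nabla\phi(x)\in T_x$. These conditions persist under small changes of $\phi$, $x$ and $K$. Touching is always local and relative to $\overline K$.

\begin{defn}[{\cite[Section 2]{BDS}}]\label{def}
A function $u\in C(\Omega_1)$ solves \eqref{P} if the two equations hold in the viscosity sense and:

1) at a point of $\p K\setminus F(u)$, no admissible function touches $u$ from above or from below;

2) at $x\in F(u)$, no function $\alpha\phi^+-\beta\phi^-$, with $\alpha,\beta\ge0$, $\phi$ admissible, $\phi(x)=0$ and $|\nabla\phi(x)|=1$, touches $u$ from above with $\alpha<G(\beta)$, or from below with $\alpha>G(\beta)$.
\end{defn}

In \cite{BDS} a sign is also imposed on $\M^\pm(D^2\phi)$ in 2) when $x\in\p K$. This makes no difference, since one can replace $\phi$ by $\phi\mp M\phi^2$ and change $\alpha,\beta$ slightly.

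We only use $\alpha,\beta>0$, and then \emph{2) holds at every zero $x$ of $u$}. Indeed, contact from below forces $x\in F(u)$. If the contact is from above and $x\notin F(u)$, then $u\le0$ near $x$. Hence $\frac\beta2(\phi-M\phi^2)$ touches $u$ from above, and for large $M$ this contradicts the equation or 1).

If $b>0$ and $a=G(b)$, then
\begin{equation}\label{norm}
w=u^+/a-u^-/b
\end{equation}
solves \eqref{P} with the operators $a^{-1}\F^+(a\,\cdot)$, $b^{-1}\F^-(b\,\cdot)$ and the function $G(b\,\cdot)/a$, which equals $1$ at $1$. The rescaling $w(x_0+rx)/r$ preserves $G$ and the ellipticity constants. For $x_0\in\Omega_{3/4}$ and $r\le1/4$ it preserves \eqref{K}, with $\delta/2$ in place of $\delta$.

\subsection{Equicontinuity}
Let $\underline{\mathcal S}$ be the class of subsolutions of $\M^+(D^2v)\ge0$ which no admissible function touches from above on $\p K$. Let $\mathcal S$ consist of those $v$ with $\pm v\in\underline{\mathcal S}$. The Harnack inequalities of \cite[Proposition 4.9]{BDS}, which hold in any convex set, give the following for $v\ge0$ in $\Omega_r(x_0)$, with $x_0,r$ as above.

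(H1) If $v\in\mathcal S$, then $\sup v\le C\inf v$ over $\Omega_{r/2}(x_0)$.

(H2) If $v\in\underline{\mathcal S}$ vanishes on a fraction at least $\mu$ of $\Omega_r(x_0)$, then its supremum over $\Omega_{r/2}(x_0)$ is at most $1-c(\mu)$ times its supremum over $\Omega_r(x_0)$. Here $c(\mu)>0$, and $c(\mu)\to1$ as $\mu\to1$.

\begin{lem}\label{equi}
Let $w$ solve \eqref{P} with $G(1)=1$ and $\osc_{\Omega_1}w\le A$. For each $\sigma>0$ there is $r_0>0$, depending only on $\sigma$, $A$ and universal constants, such that $\osc_{\Omega_{r_0}}w\le\sigma$.
\end{lem}

\begin{proof}
The argument is that of \cite[Lemma 6.2]{BDS}, which is stated there for cones. Let $r_1$ be small. If $w$ has no zero in $\Omega_{r_1}$, then $w\in\mathcal S$ there and (H1) gives the claim. Otherwise $|w|\le A$, and we show that $|w|\le\sigma/2$ in $K\cap B_{r_1}$.

Suppose that $w(x_0)>\sigma/2$ at such a point, and let $r\le2r_1$ be the distance from $x_0$ to $\{w=0\}$. Both $w^+$ and $w^-$ belong to $\underline{\mathcal S}$. By (H2), when we halve a ball centered at $x_0$, either $\sup w^+$ decreases by a factor $1-c$ or $\sup w^-$ decreases by a factor $1/4$. The first case occurs a number of times bounded in terms of $\sigma$ and $A$. Hence $w^-\le C(\sigma,A)r^2$ in $\Omega_{3r}(x_0)$. Also $w\ge c\sigma$ in $\Omega_{r/2}(x_0)$, by (H1).

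For a large universal $\gamma$, the function $\phi=\frac r\gamma(r^\gamma|x-x_0|^{-\gamma}-1)$ satisfies $\M^-(D^2\phi)>0$ and is admissible from below. If $r_1$ is small, then $w\ge2\phi$ on $\p B_{r/2}(x_0)$ and $-w^-\ge\phi/2$ on $\p B_{2r}(x_0)$. By comparison on each side of $\p B_r(x_0)$, the function $2\phi^+-\frac12\phi^-$ touches $w$ from below at a zero on this sphere. This is impossible, since $2>G(1/2)$. If $w(x_0)<-\sigma/2$, we argue in the same way and use $1/2<G(2)$.
\end{proof}

\section{The two-phase Neumann problem in convex sets}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{norm} we may consider a solution $w$ with
$$G(1)=1,\qquad \F^+\le\F^-,\qquad |w|\le c_0.$$
For real $s,t$ put $\rho=s-t$ and $h=|s|+|t|$. When a pair of points $(x,y)$ is given, these are evaluated at $s=w(x)$, $t=w(y)$. We prove that
$$E(x,y):=\rho+\rho^2h^3-|x-y|\le0\qquad\text{for } x,y\in\Omega_{1/2},$$
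which implies the theorem. We fix a small universal $\eps$, set $R=10/\eps$, and then take $c_0$ small depending on $\eps$. The constants $c,C$ do not depend on $\eps$.

\step1 \emph{Choice of a scale.}
Suppose that $E(\bar x,\bar y)=\ell^5>0$ for some $\bar x,\bar y\in K\cap B_{1/2}$. If $E>2\ell^5$ at a pair of $K\times K$ within distance $2R\ell$ of $(\bar x,\bar y)$, we move to that pair, update $\ell$, and repeat. Since $E\le3c_0$ and $\ell$ grows geometrically, the process stops, and the radii $2R\ell$ add up to at most $CRc_0^{1/5}<1/4$. So we may assume that $\bar x,\bar y\in K$ and
\begin{equation}\label{sel}
E(\bar x,\bar y)=\ell^5,\qquad E\le2\ell^5\ \text{ within distance $2R\ell$ of }(\bar x,\bar y),
\end{equation}
where all the points involved lie in $\Omega_{3/4}$.

\step2 \emph{The maximum point.}
Fix a nondecreasing $\chi\in C^2([0,\infty))$ with $\chi(r)=r+r^2$ for $r\le1$, and constant for $r\ge2$. Define
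$$\Psi(\rho,h)=\rho^2h^3+\eps\ell^5\chi(h/\ell),\qquad \Gamma(s,t)=\rho+\Psi(\rho,h),$$
$$\varphi(x,y)=2\ell^3R^{-2}\big(|x-\bar x|^2+|y-\bar y|^2\big).$$
We maximize $\Gamma(w(x),w(y))-|x-y|-\varphi(x,y)$ over the pairs of $\overline K\times\overline K$ within distance $R\ell$ of $(\bar x,\bar y)$. By \eqref{sel}, this function is at least $\ell^5$ at the center and at most $\ell^5/2$ at distance $R\ell$. So it has a local maximum at a pair $(x_0,y_0)$ with $E(x_0,y_0)\ge\ell^5/2$.

From now on $s,t,\rho,h$ refer to this pair, and $d=|x_0-y_0|$. Then
\begin{equation}\label{rho}
\ell^5/4\le\rho\le d+2\ell^5.
\end{equation}
In particular $d>0$. Set $e=(x_0-y_0)/d$ and $N=h+\ell$. For small $c_0$ we have $N^4\le\eps^2$. The first derivatives of $\Psi$ are bounded by $CN^4$, and the second derivatives by $CN^3$.

We claim that
\begin{equation}\label{dlow}
d\ge c\ell^5,\qquad\text{and hence}\qquad \rho\le Cd.
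\end{equation}
If $d\le\ell^5$, then \eqref{sel} applies to any two points of $\Omega_{\ell^5}(x_0)$. So $w(x_0+\ell^5x)/\ell^5$ has oscillation at most $4$ in the unit ball. Since $\rho\ge\ell^5/4$, Lemma \ref{equi} gives \eqref{dlow}.

\step3 \emph{Neither point is a zero of $w$, and neither lies on $\p K$.}
Freezing one of the two points, we obtain near $x_0$ and $y_0$
\begin{equation}\label{freeze}
\Gamma(w(x),t)-\Gamma(s,t)\le\phi_1(x),\qquad \Gamma(s,t)-\Gamma(s,w(y))\ge\phi_2(y),
\end{equation}
where
\begin{align*}
\phi_1(x)&=|x-y_0|+\varphi(x,y_0)-d-\varphi(x_0,y_0),\\
\phi_2(y)&=d+\varphi(x_0,y_0)-|x_0-y|-\varphi(x_0,y).
\end{align*}
By \eqref{conv}, $\phi_1$ is admissible from above at $x_0$ and $\phi_2$ is admissible from below at $y_0$. Their gradients at these points differ from $e$ by at most $4\ell^4/R<\theta:=\eps\ell^4/2$.

Suppose that $s=0$ or $t=0$. Then $\rho=h$, so $\Psi_\rho=2h^4$ and
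$$\Psi_h-\Psi_\rho=h^4+\eps\ell^4\chi'(h/\ell)\ge2\theta.$$
If $s=0$, then $\Gamma_s(0\pm,t)=1+\Psi_\rho\pm\Psi_h$, and \eqref{freeze} gives
$$(1+\theta)w^+-(1-\theta)w^-\le\phi_1\qquad\text{near } x_0.$$
Thus $w$ is touched from above by $\phi_1^+/(1+\theta)-\phi_1^-/(1-\theta)$, whose slopes satisfy $\alpha<1<\beta$. Then $\alpha<G(1)<G(\beta)$, a contradiction. If $t=0$, then $-\Gamma_t(s,0\pm)=1+\Psi_\rho\mp\Psi_h$, and
$$(1-\theta)w^+-(1+\theta)w^-\ge\phi_2\qquad\text{near } y_0.$$
Now $w$ is touched from below with slopes $\alpha>1>\beta$, again a contradiction.

Hence $s,t\ne0$ and $\Gamma$ is $C^2$ near $(s,t)$. Put $p=\Gamma_s$ and $q=-\Gamma_t$ at this point, so that $p,q=1+O(N^4)$. By \eqref{freeze}, $w$ is touched at $x_0$ and $y_0$ by increasing $C^2$ functions of $\phi_1$ and $\phi_2$. Definition \ref{def} 1) then gives $x_0,y_0\in K$.

\step4 \emph{The second order condition.}
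The function $w$ is $C^1$ near $x_0$ and $y_0$, and $|\nabla w-e|\le CN^4$ at both points by \eqref{freeze}. Let $\mathcal Q$ be the quadratic form of $D^2\Gamma(s,t)$. Up to a constant and to an error $o(|x-x_0|^2+|y-y_0|^2)$, the function $\Gamma(w(x),w(y))$ equals
$$p\,w(x)-q\,w(y)+\tfrac12\mathcal Q\big(\nabla w(x_0)\cdot(x-x_0),\ \nabla w(y_0)\cdot(y-y_0)\big).$$
By \cite[Theorem 3.2]{CIL} there are matrices $X$ and $Y$, in the closed superjet of $w$ at $x_0$ and in its closed subjet at $y_0$, such that for all $\xi,\eta\in\R^n$
\begin{equation}\label{jet}
pX\xi\cdot\xi-qY\eta\cdot\eta\le\frac{|(\xi-\eta)^\perp|^2}{d}-\mathcal Q(\xi\cdot e,\eta\cdot e)+C\eps^2N^3(|\xi|^2+|\eta|^2).
\end{equation}
Here $\perp$ is the component orthogonal to $e$. The last term accounts for $D^2\varphi$ and for replacing $\nabla w$ by $e$.

If $s$ and $t$ have the same sign, then $\F(X)\ge0\ge\F(Y)$ for the operator of that phase. Otherwise $s>0>t$, and $\F^+(X)\ge0\ge\F^-(Y)\ge\F^+(Y)$. In both cases
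\begin{equation}\label{pucci}
\M^+(X-Y)\ge0.
\end{equation}

A direct computation gives
\begin{align*}
st>0:&\quad \mathcal Q(1,1)=4\Psi_{hh},\quad \mathcal Q(1,-1)=4\Psi_{\rho\rho},\quad |p-q|=2\Psi_h,\\
st<0:&\quad \mathcal Q(1,1)=0,\quad \mathcal Q(1,-1)=4(\Psi_{\rho\rho}+2\Psi_{\rho h}+\Psi_{hh}),\quad p=q.
\end{align*}
Here $\Psi_{\rho\rho}=2h^3$ and $\Psi_{\rho h}\ge0$. Moreover $\Psi_{hh}\ge2\eps\ell^3$ if $h\le\ell$, and $\Psi_{hh}\ge-C\eps h^3$ if $h>\ell$. So in all cases
$$g:=\max\{\mathcal Q(1,1),\mathcal Q(1,-1)\}\ge\eps N^3,\qquad \mathcal Q(1,1)\ge-C\eps g.$$
By \eqref{dlow},
$$\frac{(p-q)^2}{d}\le C\,\frac{\rho^4h^4+\eps^2\ell^8}{d}\le C(N^7+\eps^2\ell^3)\le C\eps g.$$
We apply \eqref{jet} to $(\zeta/\sqrt p,\zeta/\sqrt q)$ with $|\zeta|=1$, and to $(e/\sqrt p,-e/\sqrt q)$. This gives
$$(X-Y)\zeta\cdot\zeta\le-\mathcal Q(1,1)(\zeta\cdot e)^2+C\eps g,\qquad (X-Y)e\cdot e\le-\mathcal Q(1,-1)+C\eps g.$$
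So all eigenvalues of $X-Y$ are at most $C\eps g$, and the smallest is at most $-(1-C\eps)g$. For small $\eps$ this contradicts \eqref{pucci}.

If the operators are homogeneous, then also $\M^+(pX-qY)\ge0$, and we apply \eqref{jet} to $(\zeta,\zeta)$ and $(e,-e)$ instead. The term with $1/d$ then vanishes. So \eqref{dlow}, the only place where $\delta$ entered, is not needed.
\end{proof}

\section{Minimizers in convex sets}

For the Laplacian the monotonicity formula can be replaced by a pointwise bound which involves no free boundary condition. The proof uses coupling by reflection, as in \cite{LR,AC}.

\begin{prop}\label{prod}
Let $u\in C(\Omega_1)$ be bounded and harmonic in $K\cap\{u\ne0\}$, and let it satisfy Definition \ref{def} 1) on $\p K\cap\{u\ne0\}$. Then
$$u^+(x)\,u^-(y)\le C(n)\,\|u^+\|_{L^\infty}\|u^-\|_{L^\infty}\,|x-y|^2\qquad\text{for } x,y\in\Omega_{3/4}.$$
\end{prop}

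\begin{proof}
Scaling the two phases separately, assume that $u^\pm\le1$. Fix $z\in K\cap B_{3/4}$ and put
$$S=\sqrt{u^+(x)u^-(y)},\qquad d=|x-y|,\qquad \varphi=64(|x-z|^2+|y-z|^2).$$
It suffices to prove that $\Phi:=S-L(d-d^2)-\varphi\le0$ on $\{\varphi\le1\}$, with $L=L(n)$, and then to take $x=z$.

At a positive maximum of $\Phi$ we have $\varphi<S\le1$ and $u(x)>0>u(y)$. By \eqref{conv} and the Neumann condition, $x,y\in K$. Let $e=(x-y)/d$, let $\mathcal R$ be the reflection in $e^\perp$, and let $\mathcal L$ be the sum of the second derivatives in the directions $(e_i,\mathcal Re_i)\in\R^{2n}$, $1\le i\le n$. Using first $\Delta u=0$ and then $\nabla\Phi=0$, we find
$$\mathcal LS=-\frac S4\big|\nabla\log u^+(x)-\mathcal R\nabla\log u^-(y)\big|^2=-\frac{|\nabla_x\varphi-\mathcal R\nabla_y\varphi|^2}{S}\ge-512.$$
Also $\mathcal L(d-d^2)=-8$ and $\mathcal L\varphi=256n$. Hence $\mathcal L\Phi>0$ for large $L$, which is impossible at a maximum.
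\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume that $|u|\le1$ and $Q\le1$. The minimizer is continuous in $\Omega_1$, and in $\{u\ne0\}$ it is harmonic and satisfies the weak Neumann condition \cite[Section 2]{BJR}. For harmonic functions the weak condition implies the viscosity one \cite[Remark 2.5]{BDS}. So Proposition \ref{prod} applies.

Let $x_0\in\Omega_{5/8}$ be at distance $r\in(0,1/32]$ from $\{u=0\}$, and let $z$ be a nearest zero. In $D=K\cap B_{4r}(x_0)$ let $h$ minimize the Dirichlet energy with $h=u$ on $K\cap\p B_{4r}(x_0)$. For $k\ge0$, comparing $u$ with $\min\{u,h+k\}$ and with $\max\{u,h-k\}$ gives
$$\int_{A_k}|\nabla(u-h)|^2\le|A_k|,\qquad A_k=D\cap\{|u-h|>k\}.$$
Extend $u-h$ by zero to the convex set $K\cap B_{8r}(x_0)$. The Sobolev inequality there gives $(k'-k)|A_{k'}|^{1-1/n}\le C|A_k|$ for $k'>k$. By the usual iteration, $|u-h|\le Cr$ in $D$.

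Suppose that $u(x_0)=Mr$ with $M\ge1$. By Proposition \ref{prod}, $u^-\le Cr$ in $D$, so $h+Cr\ge0$ there. Harnack's inequality for this function gives
$$cMr\le h(z)+Cr\le C'r.$$
The case $u(x_0)<0$ is symmetric. Hence $|u|\le C\operatorname{dist}(\cdot,\{u=0\})$ in $\Omega_{5/8}$. Finally, let $x_0\in K\cap B_{1/2}$ be at distance $r>0$ from $\{u=0\}$. In the ball of radius $\min\{r,1/8\}$ about $x_0$ there is no free boundary, and Theorem \ref{T1} with $G(t)=t$ gives $|\nabla u(x_0)|\le C$.
\end{proof}

\section{A monotone transmission problem in convex cones}

In this section and the next, $K$ satisfies \eqref{K} and \eqref{cone}. These cones form a compact family, and $V=\{0\}\times\R^m$ is the set of translations which preserve $K$. Here we assume that $m\ge1$, and we write $K=K'\times\R$, $x=(x',x_n)$ and $\nabla'=\nabla_{x'}$. We call $K\cap\{x_n\ne0\}$ the bulk.

Given a $1$-Lipschitz function $j:\R\to\R$ with $j(0)=0$, put
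$$H(p,q)=p-q-j(p+q),\qquad P_{p,q}(t)=pt^+-qt^-.$$
The set $\{H=0\}$ is a monotone curve through the origin, parametrized by $p+q$. It may contain horizontal and vertical segments. We consider
\begin{equation}\label{tr}
\begin{cases}
\F^\pm(D^2v)=0 & \text{in } K\cap\{\pm x_n>0\},\\
v_\nu=0 & \text{on } \p K\cap\{x_n\ne0\},\\
H\big(v_n(x',0+),v_n(x',0-)\big)=0 & \text{on } \overline K\cap\{x_n=0\}.
\end{cases}
\end{equation}
For an upper semicontinuous subsolution, the last line means that $H(p,q)\ge0$ whenever $\phi(x')+P_{p,q}(x_n)$ touches $v$ from above on $\{x_n=0\}$ with $\phi$ admissible. Supersolutions are defined symmetrically. Linear laws were studied in \cite{DFS,BDS}; see \cite{E} for recent work on nonlinear ones.

A \emph{plane solution} is a function $c+\tau\cdot x'+P_{p,q}(x_n)$ with $(\tau,0)\in V$ and $H(p,q)=0$. Subtracting a plane solution, dilating, or multiplying by a positive constant leads to a problem of the same type, with new $\F^\pm$ and $j$.

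The half-relaxed limits $\overline v,\underline v$ of a bounded sequence of solutions, with convergent data $K,\F^\pm,j$, are a subsolution and a supersolution of the limit problem. Off $\{x_n=0\}$ this is shown as in \cite[Proposition 2.4]{BDS}. Suppose that a test function with $H(p,q)<0$ touches $\overline v$ from above at $x_0\in\{x_n=0\}$. We add $|x'-x_0'|^4+\theta|x_n|-Mx_n^2$, with $\theta$ small and $M$ large. After renaming, we obtain a function
\begin{equation}\label{psi}
\psi=\phi(x')+P_{p,q}(x_n)-Mx_n^2,\qquad H(p,q)<0,\qquad \M^+\big(D^2(\phi-Mx_n^2)\big)<0,
\end{equation}
which touches $\overline v$ strictly. Then $\psi$ plus a constant touches a member of the sequence at a nearby point, and this is impossible both on and off $\{x_n=0\}$.

Following \cite{BDS}, we study $\nabla'v$ through tangential sup-convolutions. Let $\overline v$ and $\underline v$ be a bounded subsolution and supersolution in $\Omega_1$. For small $\sigma>0$ and $x\in\Omega_{3/4}$ set
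$$W_\sigma(x)=\max_{(y',x_n)\in\Omega_1}\Big\{\overline v(y',x_n)-\frac{|x'-y'|^2}{2\sigma}\Big\}-\underline v(x).$$
The maximum is attained with $|x'-y'|\le C\sqrt\sigma$, where $C$ depends on $\sup|\overline v|$. We write $\hat x=(x',|x_n|)$.

\begin{lem}\label{growth}
Let $z\in K$ with $z_n>0$, and put $A_r=\{x\in\overline K:|\hat x-z|\le r\}$. If $A_h\subset\Omega_{3/4}$ and $0<\kappa<1/2$, then
$$\max_{A_{h/2}}W_\sigma\le(1-c)\max_{A_h}W_\sigma+c\max_{A_{\kappa h}}W_\sigma,$$
where $c\in(0,1)$ depends only on $\kappa,n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Call the maxima on the right $M_1$ and $M_0$. We may assume that $M_1>M_0$. For $\gamma=\gamma(n,\lambda,\Lambda)$ large, let
$$\Theta(x)=M_1-(M_1-M_0)\frac{(|\hat x-z|/h)^{-\gamma}-1}{\kappa^{-\gamma}-1},$$
so that $\M^+(D^2\Theta)<0$ off $\{x_n=0\}$. It suffices to show that $W_\sigma\le\Theta$ in $A_h\setminus A_{\kappa h}$. If this fails, then for all small $\mu>0$ the function
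\begin{equation}\label{two}
\overline v(y',x_n)-\underline v(x)-\frac{|x'-y'|^2}{2\sigma}-\mu|y'-z'|^2-\Theta(x)
\end{equation}
has a local maximum at some $(x_0,y_0')$ with $\kappa h<|\hat x_0-z|<h$. Let $y_0=(y_0',x_{0,n})$. By \eqref{conv}, the resulting test functions for $\overline v$ and $\underline v$ are admissible.

\emph{Case 1: $x_{0,n}\ne0$.} Replace $\overline v(y',x_n)$ by $\overline v(y)$ in \eqref{two}, and subtract $k(x_n-y_n)^2+|x-x_0|^4+|y-y_0|^4$. As $k\to\infty$ there are local maxima converging to $(x_0,y_0)$. By admissibility both points lie in $K$, and they lie on the same side of $\{x_n=0\}$. Then \cite[Theorem 3.2]{CIL} gives in the limit $\M^+(D^2\Theta(x_0)+2\mu I)\ge0$. This is false for small $\mu$.

\emph{Case 2: $x_{0,n}=0$.} We compare one-sided slopes, as is done for junction problems in \cite{LS}. Since $z_n>0$, we have $\Theta(x',t)\le\Theta(x',0)-\theta|t|$ near $x_0$, for some $\theta>0$. So there is $r>0$ such that, for $|x'-x_0'|,|y'-y_0'|,|t|\le r$,
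$$\overline v(y',t)-\underline v(x',t)\le\overline v(y_0)-\underline v(x_0)+A(y')+B(x')-\theta|t|.$$
Here
$$A(y')=\xi\cdot(y'-y_0')+L|y'-y_0'|^2,\qquad B(x')=\eta\cdot(x'-x_0')+L|x'-x_0'|^2,$$
where $-\xi$ and $-\eta$ lie in the open tangent cones of $K'$ at $y_0'$ and $x_0'$, and $L$ is any large number. For large $L$ both paraboloids have their vertex in $K'$, so they are admissible from above at every point. Define
$$f(t)=\max_{y'}\{\overline v(y',t)-A(y')\}-\overline v(y_0),\qquad g(t)=\min_{x'}\{\underline v(x',t)+B(x')\}-\underline v(x_0),$$
over the points of $\overline{K'}$ within distance $r$ of $y_0'$ and $x_0'$. For large $L$ the extrema are attained at distance less than $r$. Then $f\le g-\theta|t|$ and $f(0)=g(0)=0$.

If a $C^2$ function $\chi$ touches $f$ from above at some $t\ne0$, then $A(y')+\chi(t)$ plus a constant touches $\overline v$ from above, necessarily in the bulk. Hence $\chi''(t)\ge-CL$. So $f$ is semiconvex on each side of $0$, and likewise $g$ is semiconcave. Since $f$ is upper and $g$ lower semicontinuous, the one-sided derivatives at $0$ exist in $[-\infty,\infty]$, with $f'(0+),g'(0-)<\infty$ and $f'(0-),g'(0+)>-\infty$. As $f\le g-\theta|t|$, we can find real numbers $p,q$ and $\theta'>0$ with
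$$f'(0+)<p-\theta'<p+\theta'<g'(0+),\qquad g'(0-)<q-\theta'<q+\theta'<f'(0-).$$
Near $0$ we then have $f\le P_{p-\theta',q+\theta'}$ and $g\ge P_{p+\theta',q-\theta'}$. The subsolution property gives $H(p,q)\ge2\theta'$, and the supersolution property gives $H(p,q)\le-2\theta'$. This is a contradiction.
\end{proof}

\begin{lem}\label{tang}
Suppose that $-1\le\underline v\le\overline v\le1$ in $\Omega_1$, and that $\overline v=\underline v$ in the bulk. Then $\overline v=\underline v$ in $\Omega_{1/2}$, and there this function is Lipschitz in $x'$ with a universal constant.
\end{lem}

\begin{proof}
Let $S(r)=\sup_{\Omega_r}W_\sigma$. For $x\in\Omega_r$ and $r+2h\le3/4$, choose $z$ with $|z-\hat x|\le h/2$ and $B_{2\kappa h}(z)\subset K\cap\{x_n>0\}$, where $\kappa$ is universal. Then $W_\sigma\le C\sigma/h^2$ on $A_{\kappa h}$. This follows from the interior gradient estimate if $\sqrt\sigma\le ch$, and from $W_\sigma\le2$ otherwise. By Lemma \ref{growth},
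$$S(r)\le(1-c)S(r+2h)+C\sigma/h^2.$$
We iterate from $r=1/2$ with $h_i=(1-\vartheta)\vartheta^i/8$, where $1-c<\vartheta^2<1$, and obtain $S(1/2)\le C\sigma$. That is,
$$\overline v(y',t)-\underline v(x',t)\le C\sigma+\frac{|x'-y'|^2}{2\sigma}$$
in $\Omega_{1/2}$ for all small $\sigma$. Both claims follow.
\end{proof}

By the interior estimates, a bounded sequence of solutions in $\Omega_1$ has a subsequence which converges in $C^1_{loc}$ of the bulk. By Lemma \ref{tang}, this subsequence converges locally uniformly in $\Omega_{1/2}$ to a solution.

\begin{prop}\label{blow}
Let $v$ solve \eqref{tr} near $0$. For every $\eta>0$ there are arbitrarily small $r$ and plane solutions $P$ such that $P(0)=v(0)$ and $|v-P|\le\eta r$ in $\Omega_r$.
\end{prop}

\begin{proof}
Assume that $v(0)=0$. By Lemma \ref{tang}, $\nabla'v$ is bounded near $0$. We use two remarks. First, a solution with $\nabla'v\equiv0$ is a plane solution. Second, if $j_k\to j$, each zero of $H$ is a limit of zeros of $H_k$ with the same sum $p+q$. So plane solutions of a limit problem are limits of plane solutions.

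\step1 \emph{The quantity $f(r)=\min_{H(p,q)=0}\ r^{-1}\|v-P_{p,q}\|_{L^\infty(\Omega_r)}$ is bounded as $r\to0$.}
Otherwise there are $r_k\to0$ with $f(4r_k)\le f(r_k)\to\infty$. Let $P_k$ realize $f(4r_k)$. The functions $(v-P_k)(4r_kx)/(4r_kf(r_k))$ are bounded by $1$ in $\Omega_1$, and their tangential gradients tend to $0$. So a subsequence converges uniformly in $\Omega_{1/4}$ to some $P_{p,q}$ which solves the limit problem. By the second remark $f(r_k)=o(f(r_k))$, which is absurd.

\step2 \emph{Blow-up.}
Let $M(r)$ be the supremum of $|\nabla'v|$ over the part of the bulk in $B_r$, and let $M_*=M(0+)$. Take $r_k\to0$, and now let $P_k$ realize $f(r_k)$. By Step 1, a subsequence of $v_k=(v-P_k)(r_kx)/r_k$ converges in $\Omega_{1/2}$ to a solution $v_\infty$, with $|\nabla'v_\infty|\le M_*$. By the second remark, the proposition holds for $v$ if it holds for $v_\infty$.

We claim that
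\begin{equation}\label{trace}
v_\infty(x',0)=\tau\cdot x',\qquad (\tau,0)\in V,\qquad |\tau|=M_*.
\end{equation}
Fix $z\in K\cap B_{1/16}$ with $z_n>0$. Take $h=1/4$, and $\kappa$ so small that $A_{\kappa h}$ consists of two closed balls in the bulk. We apply Lemma \ref{growth} with $\overline v=\underline v=v_k$. We have $2W_\sigma/\sigma\le M(r_k)^2$ on $A_h$, and $2W_\sigma/\sigma\to|\nabla'v_k|^2$ locally uniformly in the bulk as $\sigma\to0$. Hence
$$M_*^2\le(1-c)M(r_k)^2+c\max_{A_{\kappa h}}|\nabla'v_k|^2.$$
Letting $k\to\infty$, we find a point of the bulk where $\tau:=\nabla'v_\infty$ has length $M_*$. The derivative $\tau\cdot\nabla'v_\infty$ attains its maximum at this point. By the strong maximum principle, $\nabla'v_\infty\equiv\tau$ on that side of $\{x_n=0\}$, and by the equation $v_\infty$ is affine there. The Neumann condition now shows that $(\tau,0)$ is orthogonal to the normal wherever $\p K$ is differentiable. Since $K$ is the intersection of the corresponding half-spaces, $(\tau,0)\in V$. This proves \eqref{trace}.

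\step3
The solution $v_\infty-\tau\cdot x'$ vanishes on $\{x_n=0\}$, and so does its blow-up. By \eqref{trace}, its constant $M_*$ is zero. So its blow-up is a plane solution. The proposition therefore holds for $v_\infty$, and hence for $v$.
\end{proof}

\section{The two-phase Neumann problem in convex cones}

The next result replaces \cite[Lemma 6.6]{BDS}. The two operators may differ, and the constants do not depend on $G$.

\begin{prop}[Improvement of flatness]\label{flat}
There are universal $\eps_1,r_0>0$ with the following property. Let $w$ solve \eqref{P} with $G(1)=1$ and $w(0)=0$, and suppose that
$$|w-x\cdot e|\le\eps\le\eps_1\quad\text{in }\Omega_1$$
for a unit vector $e\in V$. Then there are $r\in[r_0,1/2]$, a unit vector $e'\in V$, and numbers $b>0$, $a=G(b)$, such that
$$|a-1|+|b-1|\le\eps/r_0,\qquad |w^+/a-w^-/b-x\cdot e'|\le\eps r/2\quad\text{in }\Omega_r.$$
\end{prop}

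\begin{proof}
Suppose that there are counterexamples $w_k$ with $\eps_k\le1/k$, $r_0=1/k$ and $e=e_n$. The relation
$$1+\eps_kp=G_k(1+\eps_kq)$$
defines a monotone curve through the origin. It can be written as $H_k(p,q)=0$, where $j_k$ is $1$-Lipschitz on an interval containing $(-1/\eps_k,\infty)$. Passing to a subsequence, we may assume that $j_k$, the cones and the operators $\eps_k^{-1}\F_k^\pm(\eps_k\,\cdot)$ converge. We may also assume that $v_k=(w_k-x_n)/\eps_k$ converges locally uniformly in the bulk.

We claim that the half-relaxed limits $\overline v,\underline v$ of $v_k$ are a subsolution and a supersolution of \eqref{tr}. Only the condition on $\{x_n=0\}$ needs proof, and by symmetry we treat $\overline v$. If it fails, a function $\psi$ as in \eqref{psi} touches $\overline v$ strictly from above at some $x_0\in\{x_n=0\}$. For $c\in\R$ consider
$$\psi_{k,c}=(1+\eps_kp)\zeta^+-(1+\eps_kq)\zeta^-,\qquad \zeta=x_n+\eps_k\big(\phi(x')-Mx_n^2+c\big).$$
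These functions increase with $c$, and $(\psi_{k,c}-x_n)/\eps_k\to\psi+c$ uniformly. So along a subsequence there are $c_k\to0$ such that $\psi_{k,c_k}$ touches $w_k$ from above at a point $x_k\to x_0$.

The function $\zeta$ is admissible at $x_k$ and $\M^+(D^2\zeta)<0$, so $w_k(x_k)=\zeta(x_k)=0$. Then $x_k\cdot e_n=O(\eps_k)$ and $|\nabla\zeta(x_k)|=1+O(\eps_k^2)$. The slopes of the test function are therefore $1+\eps_kp_k$ and $1+\eps_kq_k$, with $(p_k,q_k)\to(p,q)$. For large $k$ we have $H_k(p_k,q_k)<0$, so $(p_k+\theta,q_k-\theta)$ lies on the curve for some $\theta>0$. Thus $1+\eps_kp_k<G_k(1+\eps_kq_k)$, which contradicts Definition \ref{def} 2).

By Lemma \ref{tang}, $v_k$ converges locally uniformly in $\Omega_{1/2}$ to a solution $v$ with $v(0)=0$. By Proposition \ref{blow} there are $r<1/4$ and a plane solution such that
$$|v-\tau\cdot x'-P_{p,q}(x_n)|\le r/4\qquad\text{in }\Omega_{2r}.$$
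Choose $(p_k,q_k)\to(p,q)$ with $H_k(p_k,q_k)=0$. Let $a=1+\eps_kp_k$, $b=1+\eps_kq_k$, and let $e'$ be the unit vector in the direction $(\eps_k\tau,1)$. Then
$$w_k^+/a-w_k^-/b-x\cdot e'=\eps_k\big(v_k-\tau\cdot x'-P_{p,q}(x_n)\big)+o(\eps_k).$$
So $w_k$ satisfies the conclusion for large $k$, a contradiction.
\end{proof}

We decrease $\eps_1$ so that $\eps_1/r_0$ is small. After normalizing as in \eqref{norm} and rescaling, the proposition applies again with $\eps/2$, and so on indefinitely. The products of the successive factors $a$, and of the factors $b$, stay in $[1/2,2]$. Hence its hypotheses imply
\begin{equation}\label{lin}
|w(x)|\le C|x|\qquad\text{in }\Omega_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
We use two results of \cite{BDS}.

First, consider solutions bounded by $1$, with $\F_k^+=\F_k^-$, $G_k(t)\to t$ locally uniformly, and converging cones. A subsequence converges locally uniformly to a solution $u^*$ of the Neumann problem for a single operator \cite[Corollary 2.10 and Lemma 6.3]{BDS}.

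Second, by \cite[Theorem 4.1]{BDS}, there is $\tau\in V$ with $|\tau|\le C$ such that $|u^*(x)-u^*(0)-\tau\cdot x|\le C|x|^{1+\alpha}$, where $C$ and $\alpha>0$ are universal.

Put $A(r)=r^{-1}\|u\|_{L^\infty(\Omega_r)}$. By compactness, there are universal $r_1<1/2$ and $\eps_0\le\eps_1/8$ such that \eqref{near} and $A(1)\ge t_0/\eps_0$ imply
$$|u/A(1)-\tau\cdot x|\le\eps_1r_1/4\quad\text{in }\Omega_{r_1},\qquad \tau\in V,\quad|\tau|\le C.$$
If $|\tau|\le1/2$, then $A(r_1)\le A(1)$. If $|\tau|>1/2$, let $b=|\tau|A(1)\ge t_0$ and $a=G(b)$. By \eqref{near}, the function $w$ in \eqref{norm} satisfies $|w-x\cdot\tau/|\tau||\le\eps_1r_1$ in $\Omega_{r_1}$. Then \eqref{lin} gives $A(r)\le CA(1)$ for all $r\le r_1$.

We apply this to the rescalings of $u$, with $A_k=A(r_1^k)$. For each $k$ one of the following holds:
$$A_{k+1}\le\frac{t_0}{\eps_0r_1},\qquad A_{k+1}\le A_k,\qquad A_l\le CA_k\ \text{ for all } l>k.$$
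Therefore $A_k\le C(A_0+t_0)$ for all $k$.
\end{proof}

\section{A solution which is not Lipschitz}

Homogeneous pairs of degree less than one exist for two different operators, see \cite{CDS}. To obtain a single operator, we twist such a pair along a slow spiral. Multiplying one phase by a large constant then has the same effect on its set of Hessians as a rotation.

\begin{proof}[Proof of Theorem \ref{T2}]
Write $z=(x,y)\in\R^2\times\R^2$, and let
$$R_\theta z=(x\cos\theta-y\sin\theta,\ x\sin\theta+y\cos\theta),\qquad J=R_{\pi/2}.$$
For $\alpha$ near $1$ and small $\omega>0$ define
$$U(z)=\frac{|x|^2-|y|^2}{\max\{|x|,|y|\}^{2-\alpha}},\qquad S(z)=R_{\omega\log|z|}\,z,\qquad v=U\circ S,$$
$$u=c\,v^+-v^-,\qquad c=e^{(2-\alpha)\pi/(2\omega)}.$$
Away from the origin $v$ is $C^1$, and its gradient does not vanish on its zero set. So $|\nabla u^+|=c|\nabla u^-|$ holds there classically. The maximum and minimum of $u$ on $\p B_r$ are $cr^\alpha$ and $-r^\alpha$. Hence for $\alpha<1$ no test function touches $u$ at the origin. It remains to find the operator.

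\step1 \emph{The Hessians of $u$.}
On $\Sigma=\{|x|\ge|y|\}\setminus\{0\}$, the function $U$ equals $U_\alpha=|x|^{\alpha-2}(|x|^2-|y|^2)$, which is smooth in $\{x\ne0\}$. Let
$$\Phi(z)=D^2(U_\alpha\circ S)(S^{-1}z),\qquad \mathcal H=\Phi(\Sigma).$$
The map $\Phi$ is even, and it tends to $\Phi_0=D^2U_1$ in $C^1_{loc}(\{x\ne0\})$ as $(\alpha,\omega)\to(1,0)$. With $O=R_{-\omega\log t}$ we have $S(tOz)=tS(z)$, and hence
\begin{equation}\label{spiral}
\Phi(tz)=t^{\alpha-2}\,O\,\Phi(z)\,O^T\qquad\text{for } t>0.
\end{equation}
The choice $t=e^{-\pi/(2\omega)}$ gives $c\mathcal H=J^T\mathcal HJ$. Since $v\circ J=-v$, the Hessians of $v$ in $\{v<0\}$ lie in $-J^T\mathcal HJ$. So all Hessians of $u$ in its two phases belong to
$$\mathcal Z=\{0\}\cup c\mathcal H\cup(-c\mathcal H).$$

\step2 \emph{The model.}
The blocks of $M=\Phi_0(z)$ are
$$M_{yy}=-\frac{2}{|x|}I,\qquad M_{xy}=\frac{2\,x\otimes y}{|x|^3},$$
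and $M_{xx}$, which has the eigenvalue $-2|y|^2/|x|^3$ along $x$ and $(|x|^2+|y|^2)/|x|^3$ along $x^\perp$. Call a matrix $\eta$-indefinite if it has eigenvalues $\ge\eta\|M\|$ and $\le-\eta\|M\|$. We need three facts.

a) We can recover $|x|$ from $M_{yy}$, then $\pm x$ from $M_{xx}$, and then $y$ from $M_{xy}$, all smoothly. So $\Phi_0$ is an immersion, and it is injective up to $z\mapsto-z$.

b) The uniformly elliptic operator $\lambda_{\min}(M_{xx})+2\lambda_{\max}(M_{xx})+\frac12\tr M_{yy}$ vanishes at $0$ and on the image of $\Phi_0$. So the values of $\Phi_0$, their differences, and the directional derivatives of $\Phi_0$ are $\eta_0$-indefinite for some $\eta_0>0$.

c) For $z_1,z_2\in\Sigma$, the matrix $M=\Phi_0(z_1)+\Phi_0(z_2)$ has eigenvalues of both signs. Indeed $M_{yy}<0$. If $M\le0$, then
$$\tr M_{xx}=\sum_i\frac{|x_i|^2-|y_i|^2}{|x_i|^3}\ge0$$
forces $M_{xx}=0$ and $|y_i|=|x_i|$, and then $M_{xy}=0$. So $x_1$ and $x_2$ are parallel. But then $M_{xx}$ is positive on $x_1^\perp$, a contradiction.

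\step3 \emph{There is $\eta>0$ such that, for $(\alpha,\omega)$ near $(1,0)$ and $z_1,z_2\in\Sigma$, the matrices $\Phi(z_1)\pm\Phi(z_2)$ are $\eta$-indefinite.}
Otherwise, along a sequence $(\alpha,\omega)\to(1,0)$, nonzero matrices of this form, divided by their norms, converge to a semidefinite matrix $M$. By \eqref{spiral} we may assume that $1=|z_1|\le|z_2|$, and that $z_1\to\bar z_1$.

If $|z_2|\to\infty$, then $\Phi(z_2)\to0$ and $M$ is a multiple of $\Phi_0(\bar z_1)$. Otherwise we may assume that $z_2\to\bar z_2$. Then $M$ is a multiple of $\Phi_0(\bar z_1)\pm\Phi_0(\bar z_2)$, unless this matrix vanishes. If it vanishes, the sign is minus by c). By a) and evenness we may then take $\bar z_2=\bar z_1$, and $M$ is a multiple of a nonzero directional derivative of $\Phi_0$. Each case contradicts b) or c).

\step4 \emph{The operator.}
Fix $\alpha<1$ close to $1$. As $\omega$ ranges over small positive numbers, $c$ takes all large values. By Step 3, the difference of any two elements of $\mathcal Z$ is $\eta$-indefinite. So the maximal Pucci operator $\mathcal P^+$ with constants $1$ and $3/\eta$ is nonnegative on these differences. We extend from $\mathcal Z$ in the spirit of Nadirashvili and Vl\u{a}du\c{t} \cite{NV}, by setting
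$$\F(M)=\inf_{N\in\mathcal Z}\mathcal P^+(M-N).$$
This operator vanishes on $\mathcal Z$, so it is finite, and it is uniformly elliptic with constants independent of $c$. Thus $\F(0)=0$ and $\F(D^2u)=0$ in both phases.

For a cone with $m\ge4$, write $K=\tilde K\times\R^4$. Extend $u$ to be constant in the new variables, and add their Laplacian to $\F$. At a point of $\p K$, an admissible function decreases (from above) or increases (from below) strictly along a segment of $\overline K$ on which $u$ is constant. So none of the test functions in Definition \ref{def} can touch $u$ there.
\end{proof}

\end{document}
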